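\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Semisimplicity of weighted convolution algebras]{On the semisimplicity of weighted convolution algebras on discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weighted convolution algebras on abelian groups, among them the Fourier images of harmonic Hilbert spaces with subconvolutive weights, are semisimple. On nonabelian groups this has been known only under extra hypotheses, and the question has been open even for Beurling algebras on free groups. We prove that on an arbitrary discrete group every weighted $L^p$ convolution algebra, $1\le p<\infty$, is semisimple, whatever the weight. More generally, so is every Banach algebra lying between the group ring and one of its unconditional completions. The result covers algebras that have no finite-dimensional representations and no continuous unital homomorphism into a finite von Neumann algebra. The proof reduces the problem to a single subconvolutive function, and studies a minimal family of weighted regular representations attached to it. We also show that all Beurling algebras on amenable locally compact groups are semisimple.
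\end{abstract}

\maketitle

\section{Introduction}
\label{secIntro}

Weighted convolution algebras were introduced on the real line by Beurling \cite{Beurling38}, and their $L^p$ versions by Wermer \cite{Wermer54}. They make sense on any group. Given a discrete group $\Gamma$ and a weight $w:\Gamma\to(0,\infty)$, let $L^p_w(\Gamma)$ be the space of functions $f$ with $\norm{fw}_{L^p(\Gamma)}<\infty$. For $p=1$, this is a Banach algebra under convolution, called a \emph{Beurling algebra}, exactly when $w(xy)\le Cw(x)w(y)$. For $p=2$, a sufficient condition is that $\lambda=w^{-2}$ be \emph{subconvolutive},
\begin{equation}
    \label{eqSubconv}
    (\lambda*\lambda)(x)\le C\lambda(x),\quad x\in\Gamma;
\end{equation}
see \cite{Feichtinger79,Kuznetsova06}. When $\Gamma$ is the dual of a compact abelian group and $\lambda$ is summable, the Fourier transform turns these algebras into the Fourier--Wermer algebras and the reproducing kernel Hilbert algebras studied by Das and Giannakis \cite{DasGiannakis23}. One of their structural conclusions is that the latter algebras are \emph{semisimple}, i.e., that their Jacobson radical is zero.

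Semisimplicity is the first thing one needs to know about a Banach algebra, since it says that the irreducible representations determine its elements. For $L^1(\Gamma)$ it goes back to Segal \cite{Segal47}. Whether it holds for all Beurling algebras is a long-standing question, recorded as open by Dales and Lau \cite{DalesLau05}. To our knowledge, it has remained open even for the free group on two generators. The answer is not a formality: on the semigroup $\mathbb N$, the weight $w(n)=e^{-n^2}$ gives an algebra that is equal to its own radical.

In this paper, we settle the question for all discrete groups. Our main result, Theorem~\ref{thmMain}, implies that
\begin{quote}
    \emph{for every discrete group $\Gamma$, every $p\in[1,\infty)$, and every weight $w$ for which $L^p_w(\Gamma)$ is a Banach algebra under convolution, that algebra is semisimple.}
\end{quote}
In particular, the semisimplicity found in \cite{DasGiannakis23} needs neither commutativity of the group, nor summability or symmetry of $\lambda$. The theorem applies to all unconditional completions of the group ring in the sense of Lafforgue \cite{Lafforgue02}, and to their Banach subalgebras containing the group ring. As a consequence, all these algebras have a unique complete norm topology, and all their derivations are continuous.

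The difficulty is that a general weight is compatible with no involution and with no positive trace; see Remark~\ref{remExample}. We recover positivity only locally. The group acts on a compact space of weighted regular representations, which we call gauges, and the algebra of the stabilizer of a gauge does carry a natural involution. Using a minimal family of gauges, we construct matrices over the group ring that strongly damp every gauge away from a chosen one, and yet have almost no spectral decay. Such a matrix responds to a small perturbation as if the perturbation were supported on the stabilizer. This allows an element of the radical to imitate a positive operator and move the spectrum, which is impossible.

\subsection{Related work}
\label{secRelated}

On locally compact abelian groups, the semisimplicity of Beurling algebras is classical; see Domar \cite{Domar56}, and Bhatt and Dedania \cite{BhattDedania02} for an elementary proof. Kuznetsova \cite{Kuznetsova06} proved it for $L^p_w$ algebras on such groups. On nonabelian groups, it is known for symmetric weights, $w(x^{-1})=w(x)$, because the algebra then has a faithful $^*$-representation \cite{DalesLau05,Kuznetsova08}. On a discrete group, it also holds for any algebra that contains the group ring and is contained in $L^1(\Gamma)$, since the canonical trace of the group von Neumann algebra vanishes on quasinilpotent elements \cite{FugledeKadison52}. By a theorem of White \cite{White91}, all Beurling algebras on amenable discrete groups reduce to this case.

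The other structural property considered in \cite{DasGiannakis23} is symmetry of the algebra. In the abelian case it requires the Gelfand--Raikov--Shilov condition on $\lambda$; see \cite{DasEtAl23,GiannakisMontgomery24}. It was studied for nonabelian groups by Kuznetsova and Molitor-Braun \cite{KuznetsovaMolitorBraun12}. Omland \cite{Omland26} has recently shown that $L^1(\Gamma)$ is symmetric if and only if $\Gamma$ is FC-hypercentral. Thus, symmetry places severe restrictions on both the group and the weight, whereas by Theorem~\ref{thmMain} semisimplicity places none.

Several ideas in the proof have a history. The use of subharmonicity of the spectral radius to control the radical follows Aupetit \cite{Aupetit91}. Minimal translation-invariant families of positive functions appear in the work of Furstenberg \cite{Furstenberg65}. Localizing at a point of a compact $\Gamma$-space in order to pass to its stabilizer is modeled on the boundary approach to $C^*$-simplicity \cite{KalantarKennedy17,BreuillardEtAl17}, although we use no result from that theory. The estimate that converts damping into localization is a form of the quantum Zeno effect.

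\subsection{Plan of the paper}

Section~\ref{secPrelim} fixes notation, and Section~\ref{secSpectral} collects the facts from spectral theory that we need. In Section~\ref{secMain}, we state the main theorem and its consequences, and attach a subconvolutive function to each element of the algebra. Section~\ref{secGauges} constructs the minimal family of gauges and the damping matrices. In Section~\ref{secLocal}, we localize ideals at a gauge and complete the proof. Section~\ref{secLC} treats locally compact groups. Appendix~\ref{secAppendix} contains the proof of a perturbation result, Lemma~\ref{lemHalfDisc}.

\section{Notation and preliminaries}
\label{secPrelim}

\subsection{Convolution algebras}

Let $\Gamma$ be a discrete group with identity element $1$. We write $\C\Gamma$ for the finitely supported functions on $\Gamma$, $\delta_x$ for the point mass at $x$, and $\chi_S$ for the indicator function of a set $S$. Convolution and involution are given by
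\[
    (f*u)(x)=\sum_{y\in\Gamma}f(xy^{-1})u(y),\quad f^\star(x)=\overline{f(x^{-1})},
\]
while juxtaposition of scalar functions denotes their pointwise product.

An \emph{unconditional completion} of $\C\Gamma$ is its completion $A$ in a norm satisfying
\[
    \norm{f*u}\le C\norm f\norm u,\quad\text{and}\quad \norm f\le\norm u\ \text{ whenever }\abs f\le\abs u.
\]
After multiplying the norm by $C$, we may assume that $C=1$. The point masses form an unconditional basis of $A$. Hence, $A$ is a space of countably supported functions on $\Gamma$, it contains every function dominated in modulus by one of its elements, and its product is given by absolutely convergent convolution. Every Banach convolution algebra $L^p_w(\Gamma)$ with $1\le p<\infty$ is an unconditional completion.

If $\lambda>0$ is subconvolutive, the space
\[
    \mathcal L_\lambda=\{u:\Gamma\to\C:\ \sup\abs u/\lambda<\infty\}
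\]
is a convolution algebra containing $\C\Gamma$; cf.\ \cite{Feichtinger79}.

For a unital Banach algebra $B$, we let $\rad B$ be its Jacobson radical and $M_n(B)$ the algebra of $n\times n$ matrices over $B$. The spectrum of an element $T$ is $\sigma(T)$, and its \emph{spectral abscissa} is
\[
    \alpha(T)=\max\{\re\zeta:\zeta\in\sigma(T)\}.
\]
For an operator $T$ on a Hilbert space, we put $\re T=(T+T^*)/2$. Inequalities between self-adjoint operators are meant in the sense of quadratic forms.

\subsection{Gauges}

A \emph{gauge} is a function $b:\Gamma\to\R$ with $b(1)=0$. Gauges carry the topology of pointwise convergence, and $\Gamma$ acts on them by homeomorphisms,
\[
    (g\cdot b)(x)=b(xg)-b(g).
\]
If $M$ is a matrix indexed by a subset of $\Gamma$, and $b$ is any real function on that subset, we set
\[
    M_b(x,y)=M(x,y)e^{b(x)-b(y)}.
\]
For a function $u$ on $\Gamma$, let $\pi_b(u)$ be the matrix with entries $u(xy^{-1})e^{b(x)-b(y)}$. Thus, $\pi_0$ is the left regular representation on $L^2(\Gamma)$, and
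\begin{equation}
    \label{eqShift}
    \pi_b(\delta_s)\delta_t=e^{(t\cdot b)(s)}\delta_{st}.
\end{equation}
If $H$ is the stabilizer of $b$, then
\begin{equation}
    \label{eqStab}
    b(xh)=b(x)+b(h),\quad x\in\Gamma,\ h\in H.
\end{equation}
In particular, the restriction of $b$ to $H$ is a homomorphism.

\section{Results from spectral theory}
\label{secSpectral}

The following facts are standard; see \cite{Aupetit91,Ransford95}. Claim~(i) is Vesentini's theorem on the subharmonicity of the logarithm of the spectral radius, applied to $e^{T(z)}$.

\begin{lemma}
    \label{lemStandard}
    \leavevmode
    \begin{enumerate}[(i)]
        \item If $T(z)$ is a holomorphic function with values in a unital Banach algebra, then $\alpha(T(z))$ is subharmonic.
        \item A subharmonic function on $\C$ that is bounded above is constant.
        \item If $\varsigma$ is subharmonic near $0$, then $\varsigma(0)=\limsup_{t\to0^+}\varsigma(t)$, where $t$ is real.
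        \item If $T$ is a bounded operator on a Hilbert space and $\re T\le c$, then $\alpha(T)\le c$.
        \item If $B$ is a unital Banach algebra, $\mathbf u\in M_n(B)$, and $\mathbf j$ is an $n\times n$ matrix with entries in $\rad B$, then $\sigma(\mathbf u+\mathbf j)=\sigma(\mathbf u)$ in $M_n(B)$.
    \end{enumerate}
\end{lemma}

Next, we record a form of the Perron--Frobenius theorem.

\begin{lemma}
    \label{lemPerron}
    Let $L$ be a real matrix, indexed by a finite set $F$, with strictly positive off-diagonal entries. Then, $\alpha(L)$ is an algebraically simple eigenvalue of $L$, and there are a function $\beta:F\to\R$ and a strictly positive unit vector $v\in\C^F$ such that:
    \begin{enumerate}[(i)]
        \item $L_\beta v=L_\beta^*v=\alpha(L)v$, and $\re L_\beta\le\alpha(L)$.
        \item $\langle v,L_bv\rangle\ge\alpha(L)$ for every $b:F\to\R$.
    \end{enumerate}
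\end{lemma}

\begin{proof}
    Apply Perron's theorem to $L+cI$ with $c$ large. It shows that $\alpha(L)$ is an algebraically simple eigenvalue, with strictly positive left and right eigenvectors $l$ and $r$. Normalize them by $\sum_xl(x)r(x)=1$, and put $e^{2\beta}=l/r$ and $v=\sqrt{lr}$. Then, $v$ is an eigenvector of both $L_\beta$ and $L_\beta^*$. It is therefore a positive eigenvector of the symmetric matrix $\re L_\beta$, whose off-diagonal entries are positive, so it belongs to the largest eigenvalue of that matrix. This proves Claim~(i).

    For Claim~(ii), put $\Psi(x,y)=v(x)L_\beta(x,y)v(y)$ and $d=b-\beta$. Row $x$ and column $x$ of $\Psi$ both sum to $\alpha(L)v(x)^2$. Since $\Psi$ is nonnegative off the diagonal,
    \[
        \langle v,L_bv\rangle=\sum_{x,y}\Psi(x,y)e^{d(x)-d(y)}\ge\sum_{x,y}\Psi(x,y)\bigl(1+d(x)-d(y)\bigr)=\alpha(L).\qedhere
    \]
\end{proof}

The last lemma of this section says that the first-order effect of a self-adjoint perturbation on the spectral abscissa cannot disappear when the perturbation is increased. It is essential for us that the estimate does not involve the size of $K$ or its spectral gap.

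\begin{lemma}
    \label{lemHalfDisc}
    Let $K$ be a matrix on $\C^F$, with $F$ finite, such that $\re K\le0$ and $0$ is an algebraically simple eigenvalue. Let $v$ be a unit vector with $Kv=K^*v=0$. Let $\mathcal H$ be a Hilbert space and $Y$ a bounded self-adjoint operator on $\C^F\otimes\mathcal H$. Suppose that, for some $c,\rho>0$,
    \[
        \alpha(K\otimes I+zY)\le c\rho\quad\text{whenever }\abs z=\rho.
    \]
    Then, $\langle v\otimes\xi,Y(v\otimes\xi)\rangle\le4c/\pi$ for every unit vector $\xi\in\mathcal H$.
\end{lemma}

\begin{proof}
    See Appendix~\ref{secAppendix}.\phantom\qedhere
\end{proof}

\section{Semisimplicity of unconditional completions}
\label{secMain}

Our main result is the following.

\begin{theorem}
    \label{thmMain}
    Let $\Gamma$ be a discrete group and $A$ an unconditional completion of $\C\Gamma$. Then, $A$ is semisimple. More generally, let $B$ be a subalgebra of $A$ that contains $\C\Gamma$ and is a Banach algebra in some norm. Then, $B$ is semisimple.
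\end{theorem}

\begin{proof}
    See Section~\ref{secProofMain}.\phantom\qedhere
\end{proof}

\begin{corollary}
    \label{corWeighted}
    Let $\Gamma$ be a discrete group and $1\le p<\infty$. Every Banach convolution algebra $L^p_w(\Gamma)$ is semisimple. This includes:
    \begin{enumerate}[(i)]
        \item The Beurling algebra $L^1_w(\Gamma)$, for every submultiplicative weight $w$.
        \item The Hilbert space $L^2_w(\Gamma)$ with $w=\lambda^{-1/2}$, for every strictly positive subconvolutive function $\lambda$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    These algebras are unconditional completions. In case~(ii), the algebra property follows as in the abelian setting from the Cauchy--Schwarz inequality,
    \[
        \abs{f*u}^2\le(\lambda*\lambda)\,\bigl((\abs f^2/\lambda)*(\abs u^2/\lambda)\bigr).\qedhere
    \]
\end{proof}

\begin{corollary}
    Let $B$ be as in Theorem~\ref{thmMain}. Then, all Banach algebra norms on $B$ are equivalent, every homomorphism from a Banach algebra onto $B$ is continuous, and every derivation of $B$ into itself is continuous.
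\end{corollary}

\begin{proof}
    These statements hold for all semisimple Banach algebras, by theorems of Johnson \cite{Johnson67} and of Johnson and Sinclair \cite{JohnsonSinclair68}.
\end{proof}

\begin{remark}
    \label{remExample}
    The following examples are out of reach of the methods recalled in Section~\ref{secRelated}. Let $\Gamma$ be free of rank two. By a construction of Brooks \cite{Brooks81}, there are a function $q:\Gamma\to\R$, a constant $D$, and an element $g$ of the commutator subgroup such that
    \[
        \abs{q(xy)-q(x)-q(y)}\le D,\quad q(x^n)=nq(x)\ \ (n\in\mathbb Z),\quad q(g)<0.
    \]
    The weight $w=e^{q+D}$ is submultiplicative, and $w(g^n)\to0$ as $n\to+\infty$. For a Hilbert space example, let $\nu$ be the uniform probability measure on the generators and their inverses, and put $\lambda=e^{-2tq}\sum_{k\ge1}k^{-2}\nu^{*k}$. This function is subconvolutive, and for large $t$ the weight $w=\lambda^{-1/2}$ again satisfies $w(g^n)\to0$.

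    In either case, the algebra is not invariant under $f\mapsto f^\star$. It also has no continuous unital homomorphism $\varphi$ into a finite von Neumann algebra, and in particular no characters and no nonzero continuous finite-dimensional representations. Indeed, the Fuglede--Kadison determinant \cite{FugledeKadison52} is multiplicative and bounded by the norm, which would give $1=\det\varphi(\delta_{g^n})\le Cw(g^n)$ for all $n$.
\end{remark}

\subsection{Reduction to a subconvolutive function}

An unconditional completion is not given as an algebra of Hilbert space operators. The next two lemmas show that the part of it needed to study one element can be represented as such.

\begin{lemma}
    \label{lemEnvelope}
    Let $\Gamma$ be countable, $A$ an unconditional completion of $\C\Gamma$, and $f\in A$. Let $\mathcal D$ be the algebra generated by $f$ and $\C\Gamma$. Then, there is a strictly positive $\lambda\in A$ with $\lambda*\lambda\le\lambda$ such that:
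    \begin{enumerate}[(i)]
        \item For every $\epsilon>0$, we have $\abs f\le\epsilon\lambda$ outside a finite set. In particular, $\mathcal D\subseteq\mathcal L_\lambda$.
        \item For every $n$, if $\mathbf u\in M_n(\mathcal D)$ is invertible in $M_n(A)$, then the entries of $\mathbf u^{-1}$ lie in $\mathcal L_\lambda$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    We first observe that any countable family of nonnegative elements $a_1,a_2,\ldots$ of $A$ is contained in some $\mathcal L_\lambda$ with $\lambda\in A$ and $\lambda*\lambda\le\lambda$. Choose $t_i>0$ with $\sum_it_i\norm{a_i}\le1$, and put
    \[
        a=\sum_it_ia_i,\quad\lambda=\frac1{16}\sum_{k\ge1}k^{-2}a^{*k}.
    \]
    Then, $a_i\le16t_i^{-1}\lambda$, and $\lambda*\lambda\le\lambda$ because $\sum_{i+j=k}i^{-2}j^{-2}\le16k^{-2}$. It remains to choose the family.

    We include all point masses, so that $\lambda>0$. Next, we write $f=\sum_kf_k$ with $f_k\in\C\Gamma$ and $\sum_kk\norm{f_k}<\infty$, and include $\sum_kk\abs{f_k}$. This gives Claim~(i).

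    For Claim~(ii), note that $M_n(\mathcal D)$ is a countable union of finite-dimensional subspaces. Let $V$ be one of them, with basis $\mathbf e_1,\ldots,\mathbf e_d$, and let $\mathbf u_0\in V$ be invertible in $M_n(A)$. Put $\mathbf q=\sum_i\abs{\mathbf u_0^{-1}\mathbf e_i}$, where moduli are taken entrywise and pointwise. For small $\tau>0$, the series $\sum_{k\ge0}(\tau\mathbf q)^k\abs{\mathbf u_0^{-1}}$ converges in $M_n(A)$. By the Neumann series, its sum dominates $(\mathbf u_0+\sum_iz_i\mathbf e_i)^{-1}$ whenever all $\abs{z_i}<\tau$. Countably many such neighborhoods cover the invertible elements of $V$. We include the entries of the corresponding sums, for all $V$ and $n$.
\end{proof}

For a strictly positive $\lambda$ with $\lambda*\lambda\le\lambda$, let $\mathcal B_\lambda$ be the set of gauges $b$ such that
\begin{equation}
    \label{eqB}
    \langle v,\pi_b(\lambda)v\rangle\le\norm v_{L^2(\Gamma)}^2\quad\text{for all nonnegative }v\in\C\Gamma.
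\end{equation}

\begin{lemma}
    \label{lemB}
    The set $\mathcal B_\lambda$ is nonempty, compact, and $\Gamma$-invariant. Each $b\in\mathcal B_\lambda$ satisfies $\lambda e^b\le2$, and $\pi_b$ is a unital homomorphism from $\mathcal L_\lambda$ into the bounded operators on $L^2(\Gamma)$, with
    \[
        \norm{\pi_b(u)}\le4\sup\abs u/\lambda.
    \]
\end{lemma}

\begin{proof}
    Put $e^{2b(x)}=\lambda(x^{-1})/\lambda(x)$ and $v_0(x)=(\lambda(x)\lambda(x^{-1}))^{1/2}$. The inequality $\lambda*\lambda\le\lambda$ says that $\pi_b(\lambda)v_0\le v_0$ and $\pi_b(\lambda)^{\mathsf T}v_0\le v_0$ pointwise. By the Schur test, $\norm{\pi_b(\lambda)}\le1$, so $b\in\mathcal B_\lambda$.

    The set $\mathcal B_\lambda$ is closed, and it is invariant because $\pi_{g\cdot b}(\lambda)(x,y)=\pi_b(\lambda)(xg,yg)$. Taking $v=\delta_1+\delta_g$ in~\eqref{eqB}, with $g\ne1$, gives
    \begin{equation}
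        \label{eqBound}
        \lambda(g)e^{b(g)}+\lambda(g^{-1})e^{-b(g)}\le2,
    \end{equation}
    which proves compactness. Together with $\lambda(1)\le1$, it also gives $\lambda e^b\le2$. For nonnegative unit vectors $v,v'\in\C\Gamma$, we have
    \[
        \langle v',\pi_b(\lambda)v\rangle\le\langle v+v',\pi_b(\lambda)(v+v')\rangle\le4.
    \]
    The norm estimate follows by entrywise domination. Multiplicativity follows by multiplying matrices, all sums being absolutely convergent.
\end{proof}

\section{Minimal families of gauges}
\label{secGauges}

In this section, $\Gamma$ is countable and $\lambda$ is strictly positive with $\lambda*\lambda\le\lambda$. The next proposition is the central step of the paper. It provides a distinguished gauge $b_*$, and matrices that dissipate at a definite rate at every site where the gauge does not resemble $b_*$, while their spectral abscissa is arbitrarily close to zero.

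\begin{proposition}
    \label{propDamping}
    There are a compact $\Gamma$-invariant set $X\subseteq\mathcal B_\lambda$, a point $b_*\in X$, and a continuous function $\theta:X\to[0,\infty)$ vanishing exactly at $b_*$, with the following property. For every $\eta>0$, there are a finite set $F\subseteq\Gamma$ and a real matrix $L$ indexed by $F$, with strictly positive off-diagonal entries, such that:
    \begin{enumerate}[(i)]
        \item $\re L_b\le-\diag(\theta(x\cdot b))_{x\in F}$ for every $b\in X$.
        \item $\alpha(L)>-\eta$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    See Section~\ref{secProofDamping}.\phantom\qedhere
\end{proof}

\subsection{Proof of Proposition~\ref{propDamping}}
\label{secProofDamping}

Let $\mathcal M$ be the set of nonnegative summable functions on $\Gamma\setminus\{1\}$. For $m\in\mathcal M$, define
\[
    \phi_m(b)=\sum_{g\ne1}m(g)\lambda(g)^2e^{2b(g)}.
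\]
By Lemma~\ref{lemB}, this is a continuous function on $\mathcal B_\lambda$, bounded by $4\sum_gm(g)$.

\subsection*{The set $X$}
To a function $\psi:\mathcal M\to[0,\infty)$ we associate the compact invariant set
\[
    X_\psi=\{b\in\mathcal B_\lambda:\ \phi_m(x\cdot b)\le\psi(m)\text{ for all }m\in\mathcal M,\ x\in\Gamma\}.
\]
The class of functions $\psi$ with $X_\psi\ne\emptyset$ is nonempty. By compactness, it contains the pointwise infimum of each of its chains. By Zorn's lemma, it has a minimal element $\psi$, and we set $X=X_\psi$.

If $b\in X$, the function $m\mapsto\sup_x\phi_m(x\cdot b)$ lies in the same class and is at most $\psi$. Hence,
\begin{equation}
    \label{eqMinimal}
    \sup_{x\in\Gamma}\phi_m(x\cdot b)=\psi(m),\quad b\in X,\ m\in\mathcal M.
\end{equation}
In particular, $\psi(m)=\max_X\phi_m$.

\subsection*{The point $b_*$}
We claim that some $\phi_m$ attains its maximum over $X$ at only one point. Fix a summable family $t_g>0$, and choose the numbers $m(g)$ independently and uniformly in $[0,t_g]$. Fix $g\ne1$, and consider the event that $\phi_m$ has two maximizers with different values at $g$; this is an $F_\sigma$ set. As a function of $m(g)$, with the other coordinates fixed, $\psi(m)$ is convex. On the event in question it has two distinct supporting lines at $m(g)$, which can happen for only countably many values of $m(g)$. By Fubini's theorem, the event has probability zero. Since $\Gamma$ is countable, the claim follows.

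Fix such an element $m_*\in\mathcal M$, let $b_*$ be the maximizer, and put $\theta=\psi(m_*)-\phi_{m_*}$. By~\eqref{eqMinimal},
\begin{equation}
    \label{eqInfTheta}
    \inf_{x\in\Gamma}\theta(x\cdot b)=0,\quad b\in X.
\end{equation}

\subsection*{An inconsistent system of inequalities}
We express the conditions defining $X$ by matrices indexed by $\Gamma$, all with nonnegative off-diagonal entries. Let $M^0=\pi_0(\lambda)-I$. For $m\in\mathcal M$ and $x\in\Gamma$, let $M^{m,x}$ have the entries
\begin{gather*}
    M^{m,x}(x,x)=-\psi(m),\\
    M^{m,x}(gx,gx)=-1,\quad M^{m,x}(gx,x)=2\sqrt{m(g)}\,\lambda(g)\quad(g\ne1),
\end{gather*}
with all other entries equal to zero. Put $c_g=\sqrt{m(g)}\lambda(g)e^{(x\cdot b)(g)}$. For $v\in\C\Gamma$ and $b\in\mathcal B_\lambda$, completing the square gives
\begin{equation}
    \label{eqSquare}
    \re\langle v,M^{m,x}_bv\rangle=\bigl(\phi_m(x\cdot b)-\psi(m)\bigr)\abs{v(x)}^2-\sum_{g\ne1}\abs{v(gx)-c_gv(x)}^2.
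\end{equation}
The last sum can be made arbitrarily small with $v\ge0$ and $v(x)=1$.

Let $E_x$ be the diagonal matrix unit at $x$. It follows from~\eqref{eqB} and~\eqref{eqSquare} that, as forms on $\C\Gamma$,
\begin{equation}
    \label{eqForms}
    \re M^0_b\le0,\quad\re M^{m,x}_b\le0,\quad\re M^{m_*,x}_b\le-\theta(x\cdot b)E_x,\qquad b\in X.
\end{equation}

Now fix $\eta>0$. Call $(M,v)$ a \emph{test pair} if $v\in\C\Gamma$ is nonnegative and $M$ is one of the matrices
\[
    M^0,\qquad M^{m,x},\qquad M^{m_*,x}+\eta E_x\qquad(m\in\mathcal M,\ x\in\Gamma).
\]
Each test pair defines a function $\Phi(b)=\langle v,M_bv\rangle$ on the space of all gauges. This function is convex, and it depends continuously on finitely many values of $b$.

No gauge satisfies $\Phi(b)\le0$ for all test pairs. Indeed, such a gauge would lie in $\mathcal B_\lambda$ by the pairs of the first kind, and in $X$ by those of the second kind. By those of the third kind it would satisfy $\theta(x\cdot b)\ge\eta$ for every $x$, contradicting~\eqref{eqInfTheta}.

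It follows that there are finitely many test pairs $(M^i,v_i)$ and an $\epsilon>0$ such that
\[
    \max_i\Phi_i(b)\ge\epsilon\quad\text{for every gauge }b.
\]
For otherwise, there would be a net of gauges along which $\limsup\Phi\le0$ for every test pair. As in~\eqref{eqBound}, the pairs $(M^0,\delta_1+\delta_g)$ show that each coordinate of the net is eventually bounded. A subnet would then converge to a gauge satisfying all the inequalities.

The set of vectors $(a_i)$ such that $a_i>\Phi_i(b)$ for all $i$, for some gauge $b$, is open and convex, and does not contain $(\epsilon,\ldots,\epsilon)$. Separating it from this point, we obtain a convex combination of the $\Phi_i$ that is at least $\epsilon$ everywhere. After rescaling the $v_i$, we may assume that $\sum_i\Phi_i\ge\epsilon$.

\subsection*{The matrix $L$}
Let $F$ be a finite nonempty set containing the supports of the $v_i$. We add to the list the test pairs $(M^0,t\chi_F)$ and $(M^{m_*,x}+\eta E_x,t\delta_x)$ for $x\in F$. Their functions are bounded below by $-t^2\abs F$ and $-t^2\psi(m_*)$, respectively. So, for small $t>0$, we still have $\sum_i\Phi_i(b)>0$ for every gauge $b$.

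Let $D_i=\diag(v_i)$, and write
\[
    \sum_iD_iM^iD_i=L'+\eta N,
\]
where $N$ is the sum of the matrices $D_iE_xD_i$ coming from the pairs of the third kind. We regard these as matrices indexed by $F$. Thanks to the added pairs, $N$ is diagonal with strictly positive diagonal entries, and $L'$ has strictly positive off-diagonal entries. By~\eqref{eqForms},
\[
    \re L'_b\le-N\diag(\theta(x\cdot b))_{x\in F},\quad b\in X.
\]
Thus, $L=N^{-1/2}L'N^{-1/2}$ satisfies Claim~(i). Moreover, the vector $\xi=N^{1/2}\chi_F$ satisfies
\[
    \langle\xi,(L_b+\eta I)\xi\rangle=\sum_i\Phi_i(b)>0
\]
for every gauge $b$. Since only differences of values of $b$ on $F$ enter, this holds for every real function on $F$. Taking the function $\beta$ of Lemma~\ref{lemPerron}, for which $\re L_\beta\le\alpha(L)$, we obtain $\alpha(L)+\eta>0$. This proves Claim~(ii). \qed

\section{Localization of ideals at a gauge}
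\label{secLocal}

We keep the assumptions of Section~\ref{secGauges}. The next lemma shows that, near any gauge, a nonzero ideal contains an element that looks like a self-adjoint operator with positive trace. This operator is supported on group elements that fix not only the given gauge, but also all nearby points of its orbit.

\begin{lemma}
    \label{lemLocal}
    Let $X\subseteq\mathcal B_\lambda$ be compact and invariant, let $b\in X$, and write $\pi=\pi_b$. Let $f$ satisfy $f(1)=1$ and the conclusion of Lemma~\ref{lemEnvelope}(i). Then, for every $\epsilon>0$, there are an element $j\in\C\Gamma*f*\C\Gamma$, an element $k\in\C\Gamma$ with $k^\star=k$ and $k(1)\ge1$, and an open neighborhood $U$ of $b$ in $X$ such that:
    \begin{enumerate}[(i)]
        \item Every element of $\supp k$ fixes every point of $U\cap(\Gamma\cdot b)$.
        \item If $P$ is the orthogonal projection of $L^2(\Gamma)$ onto the functions supported in $Z=\{t\in\Gamma:t\cdot b\in U\}$, then
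        \[
            \norm{P\pi(ke^{-b'}-j)P}\le\epsilon\quad\text{for all }b'\in U.
        \]
    \end{enumerate}
\end{lemma}

\begin{proof}
    Put $C=4\sup\abs f/\lambda$ and $\epsilon_1=\epsilon/(4C+4)$. By Lemma~\ref{lemB}, there is a finite set $S\ni1$ with $\norm{\pi(f\chi_{\Gamma\setminus S})}\le\epsilon_1$. Choose $g\in\Gamma$ so that
    \[
        S_1=\{s\in S:sg\cdot b=g\cdot b\}
    \]
    has as few elements as possible. There is an open neighborhood $U_1$ of $g\cdot b$ such that $(s\cdot U_1)\cap U_1=\emptyset$ for $s\in S\setminus S_1$. A point of the orbit $\Gamma\cdot b$ lying in $U_1$ is fixed by no element of $S\setminus S_1$. By the choice of $g$, it must be fixed by all of $S_1$.

    We will take $U\subseteq g^{-1}\cdot U_1$. Then, the group $H_1$ generated by $g^{-1}S_1g$ fixes $U\cap(\Gamma\cdot b)$ pointwise. In particular, $H_1$ is contained in the stabilizer $H$ of $b$. Also, $H_1Z=Z$, so that $P$ commutes with $\pi(\C H_1)$.

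    Let $f_1,f_2,f_3$ be the parts of $f$ supported on $S_1$, $S\setminus S_1$, and $\Gamma\setminus S$, and put $f_i'=\delta_{g^{-1}}*f_i*\delta_g$. Define
    \[
        k_1=f_1'e^b,\quad k=k_1^\star*k_1,\quad r=k_1^\star e^{-b},\quad j=r*\delta_{g^{-1}}*f*\delta_g.
    \]
    These elements do not depend on $U$. The element $k$ is self-adjoint and supported in $H_1$, and $k(1)=\sum_s\abs{k_1(s)}^2\ge1$. Thus, Claim~(i) holds. By~\eqref{eqStab}, multiplication by $e^{-b}$ is an automorphism of $\C H$. Hence, $ke^{-b}=r*f_1'$, and
    \begin{equation}
        \label{eqDifference}
        P\pi(ke^{-b}-j)P=-\pi(r)P\,\pi(f_2'+f_3')P.
    \end{equation}
    We estimate the terms on the right-hand side.

    First, $P\pi(f_2')P=0$. Indeed, if $t$ and $g^{-1}sgt$ both lie in $Z$, then $gt\cdot b$ and $sgt\cdot b$ both lie in $U_1$, which is impossible for $s\in S\setminus S_1$.

    Second, \eqref{eqShift} gives
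    \[
        \norm{P\pi(\delta_{g^{-1}})}\,\norm{\pi(\delta_g)P}\le\sup_{b',b''\in U}e^{b'(g)-b''(g)},
    \]
    which is at most $2$ if $U$ is small enough. Then, $\norm{P\pi(f_3')P}\le2\epsilon_1$. Note that this bound does not depend on the size of $g$.

    Third, by~\eqref{eqShift}, the operators $\pi(f_1')$ and $\pi_0(k_1)$ preserve $L^2(H)$ and agree there, and the restriction of $\pi(\delta_g)$ to $L^2(H)$ is $e^{b(g)}$ times an isometry. Since $\pi(\delta_g)\pi(f_1')=\pi(f_1)\pi(\delta_g)$, the norm of $\pi_0(k_1)$ on $L^2(H)$ is at most $\norm{\pi(f_1)}\le C$. Decomposing $\Gamma$ into cosets of $H$, we get $\norm{\pi_0(k_1^\star)}=\norm{\pi_0(k_1)}\le C$. Moreover,
    \[
        \norm{\pi(r)P-\pi_0(k_1^\star)P}\le\sum_s\abs{k_1^\star(s)}\sup_{b'\in U}\abs{e^{b'(s)-b(s)}-1}.
    \]
    So $\norm{\pi(r)P}\le C+1$ if $U$ is small enough.

    Altogether, \eqref{eqDifference} has norm at most $2\epsilon_1(C+1)=\epsilon/2$. Since $k$ has finite support, we may also take $U$ so small that $\norm{\pi(ke^{-b'}-ke^{-b})}\le\epsilon/2$ for all $b'\in U$. This proves Claim~(ii).
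\end{proof}

\subsection{Proof of Theorem~\ref{thmMain}}
\label{secProofMain}

Suppose that $\rad B$ contains a nonzero element $f$. After multiplying by a scalar and convolving with a point mass, we may assume that $f(1)=1$.

\subsection*{Invariance of the spectral abscissa}
Let $\Gamma_0$ be the countable subgroup generated by $\supp f$, and let $A_0$ consist of the elements of $A$ supported in $\Gamma_0$. This is an unconditional completion of $\C\Gamma_0$. Apply Lemma~\ref{lemEnvelope} to $f\in A_0$, obtaining an algebra $\mathcal D\subseteq B$ and a function $\lambda$ on $\Gamma_0$. The set $J=\mathcal D\cap\rad B$ is an ideal of $\mathcal D$ containing $f$.

Let $b\in\mathcal B_\lambda$, and apply $\pi_b$ to matrices entrywise. For $\mathbf u\in M_n(\mathcal D)$, we have
\[
    \sigma(\pi_b(\mathbf u))\subseteq\sigma_{M_n(A_0)}(\mathbf u)\subseteq\sigma_{M_n(B)}(\mathbf u).
\]
The first inclusion follows from Lemmas~\ref{lemEnvelope}(ii) and~\ref{lemB}. The second holds because the restriction to $\Gamma_0$ of an inverse in $M_n(B)$ is an inverse in $M_n(A_0)$.

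If $\mathbf j\in M_n(J)$, Lemma~\ref{lemStandard}(v) now shows that the subharmonic function $\zeta\mapsto\alpha(\pi_b(\mathbf u+\zeta\mathbf j))$ is bounded above on $\C$. It is therefore constant, and
\begin{equation}
    \label{eqInvariance}
    \alpha(\pi_b(\mathbf u+\mathbf j))=\alpha(\pi_b(\mathbf u)),\quad\mathbf u\in M_n(\mathcal D),\ \mathbf j\in M_n(J).
\end{equation}
From now on, we write $\Gamma$ for $\Gamma_0$. We will contradict~\eqref{eqInvariance}.

\subsection*{Choice of parameters}
Take $X$, $b_*$, and $\theta$ from Proposition~\ref{propDamping}, and write $b=b_*$. Apply Lemma~\ref{lemLocal} at $b$ with $\epsilon=1/10$, obtaining $j\in J$, $k$, $U$, and $P$. Since $X\setminus U$ is compact and does not contain $b$, there is $\kappa>0$ with $\theta\ge\kappa$ on $X\setminus U$. Choose $C_1>0$ such that $\norm{\pi_b(ke^{-b'}-j)}\le C_1$ for all $b'\in X$, and set
\[
    \rho=\epsilon\kappa/C_1^2,\qquad\eta=\min\{\epsilon\rho,\kappa/2\}.
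\]
Let $F$ and $L$ be given by Proposition~\ref{propDamping} for this value of $\eta$, and let $\beta$ and $v$ be given by Lemma~\ref{lemPerron} for $L$. These two results yield
\[
    \sum_{x\in F}v(x)^2\theta(x\cdot b)\le-\langle v,L_bv\rangle\le-\alpha(L)<\kappa/2.
\]
Consequently, the set $F_0=\{x\in F:x\cdot b\in U\}$ satisfies
\begin{equation}
    \label{eqGood}
    \sum_{x\in F_0}v(x)^2\ge\frac12.
\end{equation}
Define the following matrices over $\mathcal D$, indexed by $F$:
\[
    \mathbf L=\bigl(L(x,y)\delta_{xy^{-1}}\bigr),\quad
    \mathbf u=\diag\bigl(\chi_{F_0}(x)\,ke^{-x\cdot b}\bigr),\quad
    \mathbf j=\diag\bigl(\chi_{F_0}(x)\,j\bigr).
\]
Their images under $\pi_b$ act on $\C^F\otimes L^2(\Gamma)$.

\subsection*{The upper bound}
For each $g\in\Gamma$, the span of the vectors $\delta_x\otimes\delta_{xg}$, $x\in F$, is invariant under $\pi_b(\mathbf L)$, which acts there by the matrix $L_{g\cdot b}$. The whole space is the orthogonal sum of these subspaces. By Proposition~\ref{propDamping}(i),
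\[
    \re\pi_b(\mathbf L)\le-\kappa Q,\quad\text{where }Q=I\otimes(I-P).
\]
The block-diagonal operator $R=\pi_b(\mathbf u-\mathbf j)$ satisfies $\norm R\le C_1$, and Lemma~\ref{lemLocal}(ii) gives $\norm{(I-Q)R(I-Q)}\le\epsilon$. Hence, $\abs{\langle\xi,R\xi\rangle}\le\epsilon+2C_1\norm{Q\xi}$ for every unit vector $\xi$. For $\abs z=\rho$, we obtain
\[
    \re\langle\xi,(\pi_b(\mathbf L)+zR)\xi\rangle\le\epsilon\rho+2C_1\rho\norm{Q\xi}-\kappa\norm{Q\xi}^2\le\epsilon\rho+\frac{C_1^2\rho^2}\kappa=2\epsilon\rho.
\]
By Lemma~\ref{lemStandard}(iv) and~\eqref{eqInvariance},
\begin{equation}
    \label{eqUpper}
    \alpha(\pi_b(\mathbf L+z\mathbf u))=\alpha(\pi_b(\mathbf L)+zR)\le2\epsilon\rho,\quad\abs z=\rho.
\end{equation}

\subsection*{Restriction to the stabilizer}
Let $H$ be the stabilizer of $b$, and let $\mathcal V$ be the closed span of the vectors $\delta_x\otimes\delta_{xh}$, with $x\in F$ and $h\in H$. We identify $\mathcal V$ with $\C^F\otimes L^2(H)$ by sending $\delta_x\otimes\delta_{xh}$ to $\delta_x\otimes\delta_h$. The subspace $\mathcal V$ reduces $\pi_b(\mathbf L)$, which acts on it as $L_b\otimes I$.

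If $x\in F_0$ and $s\in\supp k$, then $x^{-1}sx\in H$ by Lemma~\ref{lemLocal}(i). Hence, $\mathcal V$ also reduces $\pi_b(\mathbf u)$. By~\eqref{eqShift}, we have
\[
    \pi_b(\delta_s)\delta_{xh}=e^{(x\cdot b)(s)}\delta_{x(x^{-1}sx)h},\quad h\in H.
\]
The exponential factor cancels the one in the definition of $\mathbf u$. Thus, $\pi_b(\mathbf u)$ acts on $\mathcal V$ as the block-diagonal operator $Y=\diag(Y_x)_{x\in F}$, where
\[
    Y_x=\chi_{F_0}(x)\sum_sk(s)\,\pi_0(\delta_{x^{-1}sx})|_{L^2(H)}.
\]
This operator is self-adjoint because $k^\star=k$.

Put $K=L_\beta-\alpha(L)I$. The diagonal similarity that takes $L_b$ to $L_\beta$ commutes with $Y$. So~\eqref{eqUpper} and Proposition~\ref{propDamping}(ii) give
\[
    \alpha(K\otimes I+zY)\le2\epsilon\rho+\eta\le3\epsilon\rho,\quad\abs z=\rho.
\]
By Lemma~\ref{lemPerron}, $K$ and $v$ satisfy the hypotheses of Lemma~\ref{lemHalfDisc}. Applying that lemma with $c=3\epsilon$ and $\xi=\delta_1$, and using~\eqref{eqGood}, we arrive at
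\[
    \frac12\le k(1)\sum_{x\in F_0}v(x)^2=\langle v\otimes\delta_1,Y(v\otimes\delta_1)\rangle\le\frac{12\epsilon}\pi<\frac25.
\]
This contradiction shows that $\rad B=\{0\}$. \qed

\section{Locally compact groups}
\label{secLC}

When the trivial gauge is available, the argument leading to~\eqref{eqInvariance} suffices by itself, and the group need not be discrete. Let $G$ be a locally compact group, and let $C_c(G)$ be the convolution algebra of compactly supported continuous functions on $G$.

\begin{proposition}
    \label{propLC}
    Every subalgebra $B$ of $L^1(G)$ that contains $C_c(G)$ and is a Banach algebra in some norm is semisimple. In particular, if $w$ is a continuous submultiplicative weight on $G$, then $L^1_w(G)$ is semisimple whenever $\inf w>0$, and whenever $G$ is amenable.
\end{proposition}

\begin{proof}
    Let $\pi_0$ be the left regular representation on $L^2(G)$, and let $^\star$ be the usual involution of $L^1(G)$. Take $f\in\rad B$ and $u\in C_c(G)$. The spectrum of $\pi_0(u^\star*u-\zeta u^\star*f)$ is contained in that of $u^\star*u$ in the unitization of $B$, for every $\zeta\in\C$. By Lemma~\ref{lemStandard}, its spectral abscissa is independent of $\zeta$. Therefore,
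    \[
        \norm{\pi_0(u)}^2=\alpha(\pi_0(u^\star*u))=\alpha\bigl(\pi_0(u^\star*(u-f))\bigr)\le\norm{\pi_0(u)}\,\norm{u-f}_{L^1(G)}.
    \]
    Letting $u\to f$ in $L^1(G)$ gives $\pi_0(f)=0$, so $f=0$.

    If $\inf w>0$, this applies directly to $B=L^1_w(G)$. If $G$ is amenable, there is a continuous homomorphism $\gamma:G\to(0,\infty)$ with $\gamma\le Cw$ \cite{White91}. Multiplication by $\gamma$ is then an isomorphism of $L^1_w(G)$ onto $L^1_{w/\gamma}(G)$, and $\inf(w/\gamma)>0$.
\end{proof}

\begin{remark}
    Two cases are not settled here. The first is that of nondiscrete, nonamenable groups with weights that dominate no multiple of a positive character. There, stabilizers of gauges may have Haar measure zero, and the proof of Lemma~\ref{lemLocal} does not apply. The second is that of algebras $L^\infty_w(\Gamma)$ that are contained in no unconditional completion, for which Lemma~\ref{lemEnvelope}(i) is not available.
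\end{remark}

\appendix

\section{Proof of Lemma~\ref{lemHalfDisc}}
\label{secAppendix}

Write $T(z)=K\otimes I+zY$. The function $\varsigma(z)=\alpha(T(z))$ is subharmonic on $\C$. If $z$ is purely imaginary, then $\re T(z)=(\re K)\otimes I\le0$, so $\varsigma(z)\le0$. On the half-disc $\{\abs z<\rho,\ \re z>0\}$, the bounded harmonic function
\[
    \frac2\pi\arg\frac{\rho+iz}{\rho-iz}
\]
has boundary values $0$ on the open diameter and $1$ on the open arc. The maximum principle, for which the two corner points are negligible, gives
\begin{equation}
    \label{eqSlope}
    \varsigma(t)\le c\rho\,\frac4\pi\arctan\frac t\rho\le\frac{4c}\pi\,t,\quad0<t<\rho.
\end{equation}

Take a small circle around $0$ that separates it from the other eigenvalues of $K$. For small $\abs z$, this circle defines a Riesz projection $\Pi(z)$ of $T(z)$, which depends holomorphically on $z$. By the assumptions on $K$, the operator $\Pi(0)$ is the orthogonal projection onto $v\otimes\mathcal H$, and $T(0)\Pi(0)=\Pi(0)T(0)=0$. Thus,
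\[
    W(z)=z^{-1}T(z)\Pi(z)
\]
extends holomorphically to $z=0$, with $W(0)=Y\Pi(0)+T(0)\Pi'(0)$. Since $W(z)=\Pi(z)W(z)$, it follows that $W(0)=\Pi(0)Y\Pi(0)$.

For small $t>0$, we have $\sigma(W(t))\subseteq t^{-1}\sigma(T(t))\cup\{0\}$. Hence, $\alpha(W(t))\le4c/\pi$ by~\eqref{eqSlope}. Applying Lemma~\ref{lemStandard}(iii) to the subharmonic function $\alpha(W(z))$, we get $\alpha(W(0))\le4c/\pi$. As $W(0)$ is self-adjoint, this means that $\Pi(0)Y\Pi(0)\le4c/\pi$, which is the claim. \qed

\begin{thebibliography}{99}

\bibitem{Aupetit91} B.~Aupetit, \emph{A Primer on Spectral Theory}, Springer, New York, 1991.

\bibitem{Beurling38} A.~Beurling, \emph{Sur les int\'egrales de Fourier absolument convergentes et leur application \`a une transformation fonctionnelle}, Ninth Scandinavian Mathematical Congress, Helsingfors, 1938, 345--366.

\bibitem{BhattDedania02} S.~J. Bhatt and H.~V. Dedania, \emph{A Beurling algebra is semisimple: an elementary proof}, Bull. Austral. Math. Soc. \textbf{66} (2002), 91--93.

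\bibitem{BreuillardEtAl17} E.~Breuillard, M.~Kalantar, M.~Kennedy, and N.~Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 35--71.

\bibitem{Brooks81} R.~Brooks, \emph{Some remarks on bounded cohomology}, Riemann Surfaces and Related Topics, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981, 53--63.

\bibitem{DalesLau05} H.~G. Dales and A.~T.-M. Lau, \emph{The second duals of Beurling algebras}, Mem. Amer. Math. Soc. \textbf{177} (2005), no.~836.

\bibitem{DasGiannakis23} S.~Das and D.~Giannakis, \emph{On harmonic Hilbert spaces on compact abelian groups}, J. Fourier Anal. Appl. \textbf{29} (2023).

\bibitem{DasEtAl23} S.~Das, D.~Giannakis, and M.~Montgomery, \emph{Correction to: On harmonic Hilbert spaces on compact abelian groups}, J. Fourier Anal. Appl. \textbf{29} (2023).

\bibitem{Domar56} Y.~Domar, \emph{Harmonic analysis based on certain commutative Banach algebras}, Acta Math. \textbf{96} (1956), 1--66.

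\bibitem{Feichtinger79} H.~G. Feichtinger, \emph{Gewichtsfunktionen auf lokalkompakten Gruppen}, \"Osterreich. Akad. Wiss. Math.-Natur. Kl. Sitzungsber. II \textbf{188} (1979), 451--471.

\bibitem{FugledeKadison52} B.~Fuglede and R.~V. Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. \textbf{55} (1952), 520--530.

\bibitem{Furstenberg65} H.~Furstenberg, \emph{Translation-invariant cones of functions on semi-simple Lie groups}, Bull. Amer. Math. Soc. \textbf{71} (1965), 271--326.

\bibitem{GiannakisMontgomery24} D.~Giannakis and M.~Montgomery, \emph{An algebra structure for reproducing kernel Hilbert spaces}, arXiv:2401.01295.

\bibitem{Johnson67} B.~E. Johnson, \emph{The uniqueness of the (complete) norm topology}, Bull. Amer. Math. Soc. \textbf{73} (1967), 537--539.

\bibitem{JohnsonSinclair68} B.~E. Johnson and A.~M. Sinclair, \emph{Continuity of derivations and a problem of Kaplansky}, Amer. J. Math. \textbf{90} (1968), 1067--1073.

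\bibitem{KalantarKennedy17} M.~Kalantar and M.~Kennedy, \emph{Boundaries of reduced $C^*$-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem{Kuznetsova06} Yu.~N. Kuznetsova, \emph{Weighted $L_p$-algebras on groups}, Funct. Anal. Appl. \textbf{40} (2006), 234--236.

\bibitem{Kuznetsova08} Yu.~N. Kuznetsova, \emph{An example of a weighted algebra $L_p^w(G)$ on uncountable group}, arXiv:0805.0283.

\bibitem{KuznetsovaMolitorBraun12} Yu.~N. Kuznetsova and C.~Molitor-Braun, \emph{Harmonic analysis of weighted $L^p$-algebras}, Expo. Math. \textbf{30} (2012), 124--153.

\bibitem{Lafforgue02} V.~Lafforgue, \emph{$K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes}, Invent. Math. \textbf{149} (2002), 1--95.

\bibitem{Omland26} T.~Omland, \emph{Discrete hermitian groups are FC-hypercentral}, arXiv:2610.40226.

\bibitem{Ransford95} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

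\bibitem{Segal47} I.~E. Segal, \emph{The group algebra of a locally compact group}, Trans. Amer. Math. Soc. \textbf{61} (1947), 69--105.

\bibitem{Wermer54} J.~Wermer, \emph{On a class of normed rings}, Ark. Mat. \textbf{2} (1954), 537--551.

\bibitem{White91} M.~C. White, \emph{Characters on weighted amenable groups}, Bull. London Math. Soc. \textbf{23} (1991), 375--380.

\end{thebibliography}

\end{document}
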